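# The band function of a magnetic wedge has a unique critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Neumann magnetic Laplacian on an infinite wedge, with a constant field normal to the plane of symmetry. Popoff and Raymond conjectured that its first band function has exactly one critical point, which is a non-degenerate minimum. The known eigenvalue expansions and WKB constructions along an edge of varying opening assume this conjecture. We prove it for every opening in $(0,\pi)$. The fibre operator is two-dimensional and does not separate. In place of Sturm–Liouville theory, we use an inequality between the slopes of the band function at two different points, based on a Rellich estimate for a Dirichlet-to-Neumann form.

**Keywords.** Magnetic Laplacian, wedge, band function, Rellich identity, WKB expansion.

**MSC classification.** 35P15, 35J10, 81Q10.

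## 1. Motivation and main results

### 1.1. Context and motivation

#### 1.1.1. The wedge and its band function

For $\alpha\in(0,\pi)$, let $\mathcal S_\alpha=\{(t,z):|z|<t\tan(\alpha/2)\}$. Consider the Neumann realization of $(D_s-t)^2+D_t^2+D_z^2$ on the wedge $\mathbb R_s\times\mathcal S_\alpha$, where $D=-i\partial$. The Fourier transform in $s$ reduces it to the Neumann operators
$$-\partial_t^2-\partial_z^2+(t-\eta)^2\quad\text{on }L^2(\mathcal S_\alpha),\qquad \eta\in\mathbb R.\tag{1.1}$$
They have compact resolvent. Their lowest eigenvalue $\lambda(\alpha,\eta)$, the *band function*, is simple and analytic in $(\alpha,\eta)$.

#### 1.1.2. Magnetic WKB expansions along an edge

The Born–Oppenheimer method of Bonnaillie-Noël, Hérau and Raymond [BHR] produces WKB expansions when the lowest eigenvalue of an operator-valued symbol has a unique, non-degenerate minimum. Uniqueness selects the frequency at which the eigenfunctions oscillate. Non-degeneracy is needed to solve the eikonal equation and to obtain the spectral gaps.

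Three geometric models are treated in [BHR]: vanishing fields, curved boundaries and edges of varying opening. The property is known for the first two. For the edge it is assumed, as it was in the work of Popoff and Raymond on lenses.

**Conjecture 1.1** ([PR, Remark 1.8], [BHR, Conjecture 5.3], [R, Conjecture 4.10]). *For every $\alpha\in(0,\pi)$, the function $\lambda(\alpha,\cdot)$ has exactly one critical point, and it is a non-degenerate minimum.*

#### 1.1.3. Earlier results on band functions

The corresponding statement is known for the de Gennes operator [DH], for the Montgomery operators [H, HP, FP] and for magnetic steps [AK]. These operators are one-dimensional. The proofs use either a formula for the slope in terms of boundary values at one point, or a large gap above the first eigenvalue.

For (1.1), the limit $\alpha\to0$ leads formally to a singular Sturm–Liouville operator. Popoff [P1] found a formula for the derivative of its eigenvalues and a gap criterion for non-degeneracy. General properties of wedges are established in [P2, BDP]. The recent paper [KS] concerns planar sectors, which correspond to a field parallel to the edge. We know of no published proof of Conjecture 1.1 for any opening.

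### 1.2. Main results and strategy of the proofs

**Theorem 1.2.** *For every $\alpha\in(0,\pi)$ there is $\eta_0(\alpha)\in(0,1.7)$ such that*
$$\partial_\eta\lambda(\alpha,\eta)<0\ \text{ for }\eta<\eta_0(\alpha),\qquad \partial_\eta\lambda(\alpha,\eta)>0\ \text{ for }\eta>\eta_0(\alpha),\qquad \partial_\eta^2\lambda(\alpha,\eta_0(\alpha))>0.$$

**Corollary 1.3.** *The functions $\eta_0(\alpha)$ and $\nu(\alpha)=\min_\eta\lambda(\alpha,\eta)$ are analytic on $(0,\pi)$, and $\nu'<0$. If a smooth function $s\mapsto\alpha(s)\in(0,\pi)$ has a unique, non-degenerate maximum $\alpha_0$ at $s=0$, then $(s,\eta)\mapsto\lambda(\alpha(s),\eta)$ has a unique, non-degenerate minimum at $(0,\eta_0(\alpha_0))$.*

**Remark 1.4.** Conjecture 1.1 can now be deleted from the hypotheses of the WKB construction in [BHR, Theorem 5.5]. The same holds for [PR, Theorem 1.14], which gives the complete semiclassical expansion and the simplicity of the low eigenvalues of a lens.

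**Strategy of the proof of Theorem 1.2.** We work on half of the sector. Increasing $\eta$ amounts to lowering its horizontal side, which adds a half-strip and a triangle. Comparing the ground states before and after this operation gives an identity for the slopes of $\lambda$ at two points.

The half-strip contributes a negative term, which we absorb with a Rellich estimate. The triangle contributes an explicit functional, which we show to be positive. When the two points merge, we obtain the non-degeneracy of the first critical point. When they have the same energy, we exclude a second one.

The numerical input consists of the known bound $\Theta_0>0.59$ on the de Gennes constant and the signs of ten explicit power series.

### 1.3. Organization of the paper

Section 2 contains the half-line estimates and locates the critical points. Section 3 proves the two-point inequality. We deduce non-degeneracy in Section 4 and uniqueness in Section 5.

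## 2. Model operators and first estimates

### 2.1. Notation

We fix $\alpha$, omit it from the notation, and let $\beta=\alpha/2$ and $M=\tan\beta$. All functions are real. The ground state of (1.1) is even in $z$, so $\lambda(\eta)$ is also the lowest Neumann eigenvalue on
$$\Omega=\{(t,z):0<z<Mt\}.$$
We call $\{z=0\}$ the *floor* and $\{z=Mt\}$ the *face*. The two traces of $w$ are $w^0(t)=w(t,0)$ and $w^{\rm f}(t)=w(t,Mt)$. The norm of $L^2(\mathbb R_+,dt)$ is $\|\cdot\|$, and that of $L^2(D)$ is $\|\cdot\|_D$.

Given $\eta$ and an energy $E$, we set
$$U(t)=(t-\eta)^2-E,\qquad Q_D(w)=\int_D(|\nabla w|^2+Uw^2),\qquad q(f)=\int_0^\infty(f'^2+Uf^2)\,dt.$$
The form domains are $B^1=\{w\in H^1:tw\in L^2\}$, and the same letters denote the bilinear forms. The set $\Omega_b=\{b<z<Mt\}$ is a translate of $\Omega$, so
$$\min_w\frac{Q_{\Omega_b}(w)}{\|w\|_{\Omega_b}^2}=\lambda(\eta-b/M)-E.\tag{2.1}$$

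### 2.2. The half-line

Let $\mu(\eta)$ and $\mu^{\rm D}(\eta)$ be the lowest Neumann and Dirichlet eigenvalues of $-\partial_t^2+(t-\eta)^2$ on $\mathbb R_+$. We use the following facts [DH, FH].

- The function $\mu$ decreases on $(-\infty,\sqrt{\Theta_0}]$ to its minimum $\Theta_0$, then increases to $1$. Moreover $\mu(0)=1$, and $\Theta_0>0.59$ by [B].
- The Feynman–Hellmann formula gives $\mu'\le\min(2\eta,2\sqrt\mu)$. Hence $\eta^2-\mu$ and $\eta-\sqrt\mu$ are nondecreasing.
- The function $\mu^{\rm D}$ is decreasing and larger than $1$. As an infimum of affine functions, $\mu^{\rm D}-\eta^2$ is concave.

For $E<3$, $E\ne1$, the solutions of $\rho''=U\rho$ that decay as $t\to+\infty$ are the multiples of $e^{-y^2/2}F_E(y)$, where $y=\eta-t$ and
$$F_E(y)=\sum_{n\ge0}b_ny^n,\qquad b_0=1,\quad b_1=\frac{2\Gamma(\frac{3-E}4)}{\Gamma(\frac{1-E}4)},\quad b_{n+2}=\frac{2n+1-E}{(n+1)(n+2)}\,b_n.$$
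If $E<1$, then $F_E$ is a positive multiple of $\int_0^\infty x^{-(1+E)/2}e^{2yx-x^2}dx$, so it is positive and increasing on $\mathbb R$. The identity
$$\int_{t_0}^\infty(f'^2+Uf^2)=\int_{t_0}^\infty\rho^2\,|(f/\rho)'|^2-\frac{\rho'(t_0)}{\rho(t_0)}f(t_0)^2$$
then shows, for $\rho>0$, that
$$\mu(\eta-t_0)\le E\iff\rho'(t_0)\ge0.\tag{2.2}$$

**Lemma 2.1.** *We have $\mu(\eta)>E$ for the pairs in the first table, and $\mu^{\rm D}(\eta)>E$ for those in the second.*

| $\eta$ | 1.4 | 1.6 | 1.7 | 1.75 | 1.85 |
|---|---|---|---|---|---|
| $E$ | 0.75 | 0.84 | 0.875 | 0.89 | 0.91 |
| lower bound for $\sum(n-\eta^2)b_n\eta^n$ | 0.09 | 0.01 | 0.02 | 0.05 | 0.4 |

| $\eta$ | 0.7 | 1 | 1.2 | 1.4 | 1.7 |
|---|---|---|---|---|---|
| $E$ | 1.75 | 1.46 | 1.3 | 1.19 | 1.09 |
| lower bound for $F_E(\eta)$ | 0.05 | 0.01 | 0.04 | 0.05 | 0.01 |

*Proof.* The last rows are obtained by summing the terms with $n\le25$. In the first table the omitted terms are positive. In the second, the ratio of the terms of indices $n+2$ and $n$ is below $1/4$ for $n\ge24$, and the omitted terms total less than $10^{-4}$ in modulus.

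The first series equals $\eta(F_E'(\eta)-\eta F_E(\eta))$. Its positivity means $\rho'(0)<0$, and (2.2) applies.

For $1<E<3$, all $b_n$ with $n\ge1$ are negative, so $F_E>0$ on $[0,\eta]$. Hence $\mu^{\rm D}\neq E$ on this interval, while $\mu^{\rm D}(0)=3$. ∎

### 2.3. A Rellich identity and the derivative of the band function

The solutions on $\Omega$ considered below satisfy the Neumann condition on the face. On the floor they satisfy either the Neumann condition or $w^0\in C_c^\infty(0,\infty)$. They are $H^2$ up to the vertex by regularity in convex domains [G]. In the mixed case one first reflects across the face, using $2\beta<\pi$. They decay exponentially in $H^2$ by Agmon's estimates. This justifies the integrations by parts.

The positive normalized ground state is continuous on $\overline\Omega$, depends continuously on $\eta$ in $B^1\cap H^2_{\rm loc}(\overline\Omega)$, and does not vanish on $\overline\Omega$, by Harnack's inequality.

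**Lemma 2.2.** *If $w$ is such a solution of $(-\Delta+U)w=0$, then*
$$q(w^0)-\|(w_z)^0\|^2=\int_0^\infty\big(\cos^2\!\beta\,|(w^{\rm f})'|^2+U|w^{\rm f}|^2\big)dt.\tag{2.3}$$
*If $E=\lambda(\eta)$ and $u$ is a ground state, then*
$$\lambda'(\eta)\|u\|_\Omega^2=Mq(u^0).\tag{2.4}$$
*In particular, $\lambda'(\eta)\le0$ implies $\mu(\eta)\le\lambda(\eta)$.*

*Proof.* Integrate over $\Omega$ the identities
$$\partial_z(w_t^2-w_z^2+Uw^2)=2\partial_t(w_tw_z),\qquad \partial_t(w_z^2-w_t^2+Uw^2)-2\partial_z(w_tw_z)=U'w^2.$$
On the face, $w_z=Mw_t$ and $|\nabla w|=\cos\beta\,|(w^{\rm f})'|$. The first identity gives (2.3). The second shows that $-\int_\Omega U'w^2$ is $M$ times the right side of (2.3). For $w=u$, this integral equals $\lambda'(\eta)\|u\|^2_\Omega$ by the Feynman–Hellmann formula. ∎

Formula (2.4) is the analogue for the sector of Popoff's formula for the limit operator [P1, Section 3].

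### 2.4. Upper bounds

**Lemma 2.3.** *Let $\eta_*=\frac{11}{16}\sqrt\pi=1.2185\ldots$ For all $\eta$,*
$$\lambda(\eta)\le\min\big(0.916,\ 0.731+0.089M^{-2}\big)+(\eta-\eta_*)^2.\tag{2.5}$$
*Moreover $\lambda<1$ on $[1,\infty)$, and $\lambda<\mu$ on $[1.7,\infty)$.*

*Proof.* Let $g_j(r)=(j+r^2)e^{-r^2/2}$. For the probability measure proportional to $g_j^2\,r\,dr$ on $\mathbb R_+$, the means of $(g_j'/g_j)^2$, $r$ and $r^2$ are
$$\tfrac35,\ \tfrac{31}{40}\sqrt\pi,\ \tfrac{11}5\quad(j=1),\qquad\qquad \tfrac35,\ \eta_*,\ \tfrac95\quad(j=2).$$
The Rayleigh quotients of $g_2(t)$ and of $g_2\big(\frac{2\sqrt2}\pi\sqrt{t^2+z^2/M^2}\big)$ are therefore $(\eta-\eta_*)^2-\eta_*^2$ plus, respectively,
$$\frac{12}5\qquad\text{and}\qquad\frac{24}{5\pi^2}\Big[\frac12+\frac1\pi+\Big(\frac12-\frac1\pi\Big)M^{-2}\Big]+\frac{9\pi^2}{40}\Big(\frac12+\frac1\pi\Big).$$
This gives (2.5).

The test function $g_1(t/\sigma)$ gives
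$$\lambda(\eta)\le0.6\,\sigma^{-2}+0.3131\,\sigma^2+\big(\eta-\tfrac{31}{40}\sqrt\pi\,\sigma\big)^2.$$
With $\sigma=1.23,\ 1.28,\ 1.33$ we get $\lambda<0.875$ on $[1.7,1.75]$, $\lambda<0.89$ on $[1.75,1.85]$ and $\lambda<0.91$ on $[1.85,1.95]$. By Lemma 2.1, $\lambda<\mu$ on $[1.7,1.95]$. Also $\lambda<1$ on $[1,1.5]$ by (2.5), and on $[1.5,1.7]$ by the choice $\sigma=1.23$.

Now let $\eta\ge1.95$ and $E=\mu(\eta)$. Let $\varphi$ be the Neumann ground state on $\mathbb R_+$ with $\varphi(0)=1$. Since $\mu'(\eta)\ge0$, we have $\int t\varphi^2\le\eta\|\varphi\|^2$. Integration by parts gives
$$\frac1MQ_\Omega\Big(\big(1-\tfrac t{4\eta}\big)\varphi\Big)=\frac12-\frac{\|\varphi\|^2}{4\eta}+\frac1{8\eta^2}\int_0^\infty t\varphi^2\le\frac12-\frac{\|\varphi\|^2}{8\eta}.$$
It remains to show that $\|\varphi\|^2>4\eta$.

Write $\varphi=e^{(\eta^2-x^2)/2}G(x)$ with $x=t-\eta$. Then $G(-\eta)=1$, $G'(-\eta)=-\eta$ and $(e^{-x^2}G')'=(1-E)e^{-x^2}G>0$. Hence $G'\ge-\eta e^{x^2-\eta^2}$. Comparing Taylor coefficients gives
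$$\eta\int_0^\eta e^{x^2}dx\le\tfrac35e^{\eta^2}+\tfrac25\eta^2+\tfrac1{30}\eta^4\le\tfrac23e^{\eta^2}.$$
So $G(x)+G(-x)\ge2/3$ for $0\le x\le\eta$, and
$$\|\varphi\|^2\ge\tfrac29e^{\eta^2}\int_0^\eta e^{-x^2}dx\ge0.19\,e^{\eta^2}>4\eta.\qquad∎$$

For $\eta\le0$ we have $\lambda(\eta)>\eta^2$ and $\lambda'(\eta)<0$. Lemmas 2.2 and 2.3 give $\lambda'>0$ on $[1.7,\infty)$. Critical points therefore exist and lie in $(0,1.7)$.

**Notation 2.4.** From now on, $\eta_0$ is the smallest critical point of $\lambda$.

## 3. The two-point inequality

### 3.1. Enlarging the sector

Fix $\eta_1\le\eta_0$ and $E=\lambda(\eta_1)$, and let $U(t)=(t-\eta_1)^2-E$. Let $u_1$ be the ground state on $\Omega$ with $u_1(0,0)=1$, and put $f=u_1^0$. Since $\lambda$ decreases on $(-\infty,\eta_1]$, (2.1) and (2.4) give
$$Q_{\Omega_b}\ge0\quad(b\ge0),\qquad q(f)\le0,\qquad\mu(\eta_1)\le E.\tag{3.1}$$

For $\delta>0$, set
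$$\eta_2=\eta_1+\delta,\qquad c=M\delta,\qquad\varepsilon=\lambda(\eta_2)-E,\qquad U_j=\eta_j^2-E.$$
Up to two interfaces, $\Omega_{-c}$ is the union of $\Omega$, a half-strip and a triangle:
$$R=\mathbb R_+\times(-c,0),\qquad T=\{-\delta<t<0,\ -c<z<Mt\}.$$
Extend $u_1$ to a function $u_1^*$ on $\Omega_{-c}$, equal to $f(t)$ on $R$ and to $1$ on $T$. By (2.1) and (3.1),
$$\varepsilon\|u_1^*\|_{\Omega_{-c}}^2\le c\,q(f)+\int_TU\le\int_TU.\tag{3.2}$$

**In the rest of Section 3 we assume $E<1$.** Then $\eta_1>0$ by (3.1). We define $k>0$ and $C$ by
$$k^2=\mu^{\rm D}(\eta_1)-E,\qquad C=1+k^{-2}(E-\cos\beta)_+.$$

### 3.2. The Dirichlet-to-Neumann form

The form $Q_\Omega$ is coercive on the functions that vanish on the floor. So every trace $g$ on the floor has a unique extension $\mathcal Eg\in B^1(\Omega)$ minimizing $Q_\Omega$, and $v\mapsto\mathcal Ev^0$ is continuous on $B^1(\Omega)$. Set $\Lambda(g_1,g_2)=Q_\Omega(\mathcal Eg_1,\mathcal Eg_2)$ and $\Lambda(g)=\Lambda(g,g)$. Then
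$$\Lambda\ge0,\qquad\Lambda(f,\cdot)=0,\qquad Q_\Omega(v,\mathcal Eg)=\Lambda(v^0,g)\quad\text{for }v\in B^1(\Omega).$$

**Proposition 3.1.** *If $\psi\in B^1(\mathbb R_+)$ and $\psi(0)=0$, then $\Lambda(\psi,g)^2\le C\,q(\psi)\|g\|^2$ for every trace $g$.*

*Proof.* By density we may take $\psi\in C_c^\infty(0,\infty)$. Let $w=\mathcal E\psi$, so that $\Lambda(\psi,g)=-\int(w_z)^0g$. Green's formula gives $Q_{\Omega_b}(w)=-\int_{z=b}ww_z\,dt$. By (3.1),
$$\|w^{\rm f}\|^2-\|\psi\|^2=2\int_\Omega ww_z=-2\int_0^\infty Q_{\Omega_b}(w)\,db\le0.$$

Since $w^{\rm f}(0)=0$, we may extend $w^{\rm f}$ by zero to $\mathbb R$. The harmonic oscillator bound shows that the right side of (2.3) is at least $(\cos\beta-E)\|w^{\rm f}\|^2$. Therefore
$$\|(w_z)^0\|^2\le q(\psi)+(E-\cos\beta)_+\|\psi\|^2\le C\,q(\psi).\qquad∎$$

The two-point inequality requires $C<3$. The next lemma gives slightly more.

**Lemma 3.2.** *We have $C+1.1\,k^{-2}(E-\mu(\eta_1))<3$.*

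*Proof.* The claim is equivalent to
$$\max(3.1E,\ 4.1E-\cos\beta)<2\mu^{\rm D}(\eta_1)+1.1\,\mu(\eta_1).\tag{3.3}$$
If $\eta_1\le0.7$, the right side exceeds $3.5+0.649>4.1$, and (3.3) holds.

For the other values, note that the minimum in (2.5) is at most $0.731+\frac1{4.1}\cos\beta$. Use its first entry if $\cos\beta\ge0.8$, and its second otherwise. Since $E\le\lambda(\min(\eta_1,\eta_*))$, the left side of (3.3) is at most $3+4.1(\eta_*-\eta_1)_+^2$. We now apply Lemma 2.1.

- On $[1.4,1.7]$, the right side exceeds $2.18+0.825>3$.
- On $[\eta_*,1.4]$, it exceeds $2.38+0.649>3$.
- On $[0.7,\eta_*]$, the function $2\mu^{\rm D}(\eta)-4.1(\eta_*-\eta)^2$ is concave and exceeds $2.38$ at both ends. Adding $1.1\mu>0.649$ gives (3.3). ∎

### 3.3. Comparing two slopes

Let $u>0$ be the ground state of $Q_{\Omega_{-c}}$. Its eigenvalue is $\varepsilon$. On $R$ we write
$$\bar u(t)=\frac1c\int_{-c}^0u(t,z)\,dz,\qquad\tilde u=u-\bar u,\qquad Z=\int_Ru_z^2,$$
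and we normalize $u$ by $\bar u(0)=1$. Put $N(t)=tU'(t)$ and
$$\mathcal T=\frac1{c\delta}\int_T\big(2|\nabla u|^2+4Uu(u-1)+Nu^2\big).$$

**Proposition 3.3.** *We have*
$$\delta\lambda'(\eta_1)\|u_1\|_\Omega^2+\delta\lambda'(\eta_2)\|u\|_{\Omega_{-c}}^2-\varepsilon\gamma\ \ge\ \Big(1-\frac C3-\frac{3c^2}{\pi^2}\big(E-\mu(\eta_1)\big)\Big)Z+c\delta\,\mathcal T\tag{3.4}$$
*for a real number $\gamma=\gamma(\delta)$. As $\delta\to0$, $\gamma\to2\|u_1\|_\Omega^2$ and $\|u\|_{\Omega_{-c}}\to\|u_1\|_\Omega$.*

*Proof.* We combine three identities. Scalar products are taken in $L^2(\Omega_{-c})$.

*Variation of the domain.* For small $|\theta|$, the map
$$\Phi_\theta(t,z)=\big(t+\theta\min(t,0),\ z+\theta\min(z,0)\big)$$
sends $\Omega_{-c}$ onto $\Omega_{-(1+\theta)c}$. It fixes $\Omega$, stretches $R$ vertically and dilates $T$. By (2.1), the Rayleigh quotient of $u\circ\Phi_\theta^{-1}$ is at least $\lambda(\eta_2+\theta\delta)-E$, with equality at $\theta=0$. Differentiating there gives
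$$\delta\lambda'(\eta_2)\|u\|^2_{\Omega_{-c}}+\varepsilon\big(\|u\|_R^2+2\|u\|_T^2\big)=c\,q(\bar u)+\int_{-c}^0q(\tilde u)\,dz-Z+\int_T(2U+N)u^2.\tag{3.5}$$

*Pairing with $u_1^*$.* Since $Q_\Omega(u,u_1)=0$, the equation of $u$ gives $c\,q(\bar u,f)+\int_TUu=\varepsilon\langle u,u_1^*\rangle$. Let $\psi=\bar u-f$, so that $\psi(0)=0$. Then
$$c\,q(\bar u)=c\,q(\psi)-c\,q(f)-2\int_TUu+2\varepsilon\langle u,u_1^*\rangle.\tag{3.6}$$

*Pairing with the fluctuation.* Let $g=\tilde u(\cdot,0)$, so that $u^0=f+\psi+g$. Define $v\in B^1(\Omega_{-c})$ as $\mathcal Eg$ on $\Omega$, $\tilde u$ on $R$ and $u-1$ on $T$. Then
$$0=\Lambda(\psi,g)+\Lambda(g)+Z+\int_{-c}^0q(\tilde u)\,dz+\int_T\big(|\nabla u|^2+Uu(u-1)\big)-\varepsilon\langle u,v\rangle.\tag{3.7}$$

Insert (3.6) in (3.5) and add twice (3.7). By (2.4), $c\,q(f)=\delta\lambda'(\eta_1)\|u_1\|_\Omega^2$. With $\gamma=2\langle u,u_1^*-v\rangle-\|u\|_R^2-2\|u\|_T^2$, the left side of (3.4) equals
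$$c\,q(\psi)+2\Lambda(\psi,g)+2\Lambda(g)+Z+3\int_{-c}^0q(\tilde u)\,dz+c\delta\,\mathcal T.$$

Since $g=c^{-1}\int_{-c}^0(z+c)u_z\,dz$, we have $\|g\|^2\le cZ/3$. Proposition 3.1 gives $2|\Lambda(\psi,g)|\le c\,q(\psi)+CZ/3$. Moreover $\Lambda(g)\ge0$, and the Poincaré inequality in $z$ gives
$$\int_{-c}^0q(\tilde u)\,dz\ge-(E-\mu(\eta_1))\|\tilde u\|_R^2\ge-(E-\mu(\eta_1))\frac{c^2}{\pi^2}Z.$$
This proves (3.4).

As $\delta\to0$, the translate $u(\cdot-\delta,\cdot-c)$ tends to $u_1$ in $B^1(\Omega)$ and uniformly near the vertex. So the $L^2(R\cup T)$ norms of $u$, $u_1^*$ and $v$ tend to zero. Finally, $g$ is the trace of $u-c^{-1}\int_0^cu(\cdot,\cdot-b)\,db$, which tends to zero in $B^1(\Omega)$. Hence $\mathcal Eg\to0$, and both limits follow. ∎

### 3.4. The triangle

Set $\Delta=U_2-U_1>0$ and $L^2=\delta^2+c^2/3$.

**Lemma 3.4.**

1. *We have $\mathcal T\ge\frac\Delta6-\frac{L^2}8(|U_1|+0.72\Delta)^2$.*
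2. *If $U_1\ge0$ and $3L^2(U_2-\frac49\Delta)^2<4\Delta$, then $\mathcal T>0$.*
3. *If $U_1<0$, $\int_TU\ge0$ and $(0.35U_2-0.4|U_1|)L^2+0.41|U_1|c^2<2$, then $\mathcal T>0$.*

*Proof.* Write $[F]=(c\delta)^{-1}\int_TF$ and $x=-t/\delta$. For functions of $x$, $[F]=\int_0^1(1-x)F\,dx$. With $\Delta_1=2\eta_1\delta$ and $\Delta_2=\delta^2$, we have $\Delta=\Delta_1+\Delta_2$ and
$$U=U_1+W,\qquad W=\Delta_1x+\Delta_2x^2,\qquad N=\Delta_1x+2\Delta_2x^2,\qquad[N]=\Delta/6.$$
Let $e=u-1$ and $\mathcal D=[|\nabla e|^2]$. For $A\in\mathbb R$, define
$$\mathcal P_A=[4(A+W)u(u-1)+Nu^2]=\frac\Delta6+[\phi_Ae]+[V_Ae^2],$$
where $\phi_A=4A+6\Delta_1x+8\Delta_2x^2$ and $V_A=4A+5\Delta_1x+6\Delta_2x^2$. Thus $\mathcal T=2\mathcal D+\mathcal P_{U_1}$. If $\mathcal D=0$, then $e=0$ and $\mathcal T=\Delta/6$. So we may assume $\mathcal D>0$.

*Linear terms.* The vertical mean $\bar e(x)=\int_0^1e(-\delta x,-c+\theta c(1-x))\,d\theta$ vanishes at $x=0$. Differentiating it and using the Cauchy–Schwarz inequality gives $[\bar e'^2]\le L^2\mathcal D$. Hence, for $\phi=\phi(x)$,
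$$[\phi e]^2\le\|\phi\|_*^2L^2\mathcal D,\qquad\|\phi\|_*^2=\int_0^1\Big(\int_x^1(1-r)\phi(r)\,dr\Big)^2\frac{dx}{1-x}.\tag{3.8}$$
Direct integration gives $\|1\|_*=\frac14$, $\|x\|_*<0.12$ and $\|x^2\|_*<0.072$. In particular $\|\phi_A\|_*\le|A|+0.72\Delta$ and $\|N\|_*\le0.144\Delta$.

*Assertion 1.* We use this assertion only for $U_1\ge0$, and it is to be read under that hypothesis. Then $V_{U_1}\ge0$, and it suffices to minimize $2\mathcal D-\|\phi_{U_1}\|_*L\sqrt{\mathcal D}$ over $\mathcal D$.

*Assertion 2.* Let $A\ge0$ and $X=[\phi_Ae]$. The Cauchy–Schwarz inequality gives $X^2\le[V_Ae^2]\,[\phi_A^2/V_A]$ and
$$[\phi_A^2/V_A]\le\big[4A+\tfrac{36}5\Delta_1x+\tfrac{32}3\Delta_2x^2\big]\le2A+1.2\Delta.$$
Since $\frac\Delta6+X\ge-\frac{3X^2}{2\Delta}$, (3.8) yields
$$\mathcal P_A\ge-\frac3{2\Delta}\,\frac{(A+\frac4{15}\Delta)(A+0.72\Delta)^2}{A+0.6\Delta}\,L^2\mathcal D\ge-\frac3{2\Delta}\big(A+\tfrac59\Delta\big)^2L^2\mathcal D.\tag{3.9}$$
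The last step follows by clearing the denominator and comparing coefficients. Taking $A=U_1$ proves assertion 2. The first inequality in (3.9) also gives
$$\mathcal P_0\ge-0.35\,\Delta L^2\mathcal D.\tag{3.10}$$

*Assertion 3.* Let $A_0=-\Delta_1/3-\Delta_2/6$ and $Y=A_0+W$, so that $[Y]=0$. We have $Y_-\le\Delta_1(\frac13-x)_++\Delta_2(\frac16-x^2)_+$. Hence
$$[Y_+]=[Y_-]\le\tfrac4{81}\Delta,\qquad\int_0^1xY_-\,dx\le\tfrac1{144}\Delta.$$
Using $4u(u-1)\ge-1$ and $u^2\ge e+\frac34$, we get
$$\mathcal P_{A_0}\ge0.075\,\Delta+[(N-4Y_-)e]-4[Y_-e^2].$$

The function $N-2Y_-$ is increasing and $[N-2Y_-]>0$. So its integrals against $(1-r)\,dr$ over $(x,1)$ are nonnegative, which gives $\|N-4Y_-\|_*\le\|N\|_*$. By (3.8), the first two terms total at least $-0.07\Delta L^2\mathcal D$.

For the last term, use $(1-x)\bar e(x)^2\le x[\bar e'^2]$ and the Poincaré inequality on vertical segments:
$$4[Y_-e^2]=4[Y_-\bar e^2]+4[Y_-(e-\bar e)^2]\le\tfrac1{36}\Delta L^2\mathcal D+\tfrac4{\pi^2}|A_0|c^2\mathcal D.$$
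Therefore
$$\mathcal P_{A_0}\ge-\big(0.1\,\Delta L^2+0.41|A_0|c^2\big)\mathcal D.\tag{3.11}$$

The hypotheses give $U_1=\vartheta A_0$ with $0<\vartheta\le1$, and $\vartheta\Delta\ge3|U_1|$. Since $\mathcal P_{U_1}=(1-\vartheta)\mathcal P_0+\vartheta\mathcal P_{A_0}$, (3.10) and (3.11) imply
$$\mathcal P_{U_1}\ge-\big((0.35\Delta-0.75|U_1|)L^2+0.41|U_1|c^2\big)\mathcal D.$$
We conclude with $\Delta=U_2+|U_1|$. ∎

## 4. Non-degeneracy

**Proposition 4.1.** *We have $\lambda''(\eta_0)>0$.*

*Proof.* Since $\lambda'<0$ to the left of $\eta_0$, we have $\lambda''(\eta_0)\ge0$. Suppose that it vanishes. Then $\lambda_3=\lambda'''(\eta_0)/6$ is nonpositive, for the same reason.

Take $\eta_1=\eta_0$ and let $\delta\to0$. Then
$$\varepsilon=\lambda_3\delta^3+O(\delta^4),\qquad\delta\lambda'(\eta_2)=3\lambda_3\delta^3+O(\delta^4).$$
Since $\int_TU=\frac M2U_1\delta^2+O(\delta^3)$, (3.2) gives $U_1\ge0$. Thus $E<1$ if $\eta_0<1$, and the same holds for $\eta_0\ge1$ by Lemma 2.3.

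By Lemma 3.2, the coefficient of $Z$ in (3.4) is positive for small $\delta$. As $U_1\ge0$, Lemma 3.4(1) gives $\mathcal T\ge\eta_0\delta/3-O(\delta^2)$. Dividing (3.4) by $\delta^3$ and passing to the limit, we obtain
$$(3\lambda_3-2\lambda_3)\|u_1\|_\Omega^2\ge M\eta_0/3>0.$$
This contradicts $\lambda_3\le0$. ∎

## 5. Uniqueness

Suppose that $\lambda$ has another critical point, and let $\eta_2$ be the first one after $\eta_0$. By Proposition 4.1, $E=\lambda(\eta_2)>\lambda(\eta_0)$. Since $\lambda\to+\infty$ at $-\infty$, there is $\eta_1<\eta_0$ with $\lambda(\eta_1)=E$.

We use the notation of Section 3, now with $\varepsilon=0$. The left side of (3.4) is negative. We will show that its right side is positive.

### 5.1. A priori bounds

By (3.2), $\int_TU\ge0$. Since $U$ is strictly convex, $\max(\eta_1^2,\eta_2^2)>E$. As $\lambda(\eta)>\eta^2$ for $\eta\le0$, it follows that $\eta_2>\sqrt E$. Then $E<1$: this is immediate if $\eta_2\le1$, and follows from Lemma 2.3 otherwise. All results of Section 3 therefore apply.

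Set
$$a=\sqrt E,\qquad d=\eta_2-a>0.$$
By Lemma 2.2, $\mu(\eta_2)\le E$. Since $\eta_2<1.7$ and $\mu(1.7)>0.875$, the monotonicity properties in Section 2.2 give
$$a>0.768,\qquad d<0.7646,\qquad U_2<2.015,\qquad d^2U_2<1.18.\tag{5.1}$$

The mean of $U$ on $T$ is $U_2-\frac43\eta_2\delta+\frac12\delta^2$, which decreases in $\delta\in(0,\eta_2)$. If $\delta\ge1.7d$, then $\eta_2>1.7d$, and this mean is at most $d(0.445d-\frac4{15}\eta_2)<0$. Hence
$$\delta<1.7d<1.3.\tag{5.2}$$

Below we use the variable $y=\eta_1-t$, in which $U=y^2-a^2$. Primes on $\rho$ and $\ell$ still denote $t$-derivatives. Let $\rho$ be the decaying solution of $\rho''=U\rho$ with $\rho|_{t=0}=1$. Let $\ell$ be the solution with $\ell=1$ and $\ell'=0$ at $t=-\delta$.

By (2.2), $\rho'(-\delta)\ge0$, so the Wronskian $\rho'\ell-\rho\ell'$ is nonnegative. Also $(\ell'/\ell)'=U-(\ell'/\ell)^2$. Therefore, from $t=-\delta$ up to the next zero of $\ell'$,
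$$0\le\frac{\ell'}\ell\le\min\Big(\frac{\rho'}\rho,\ P(y)\Big),\qquad P(y)=\int_y^{\eta_2}(r^2-a^2)\,dr.\tag{5.3}$$

### 5.2. The width of the half-strip

**Lemma 5.1.** *We have $k^2c^2<1.2$.*

*Proof.* Let $p=\rho'(0)$, which is nonnegative by (2.2) and (3.1). We construct a test function for $Q_{\Omega_{-c}}$, which is a nonnegative form.

*On the triangle.* Let $t_0$ be the first zero of $\ell'$ in $(-\delta,0)$, or $t_0=0$ if there is none. We claim that $\ell\ell'$ is strictly concave on $(-\delta,t_0)$. Indeed,
$$(\ell\ell')''=\ell^2\big(-2y+4U\ell'/\ell\big),$$
which is negative where $U\le0$. Where $U>0$, write $y=\eta_2-rd$ with $0<r<1$. Then $U\le2yd(1-r)$, and the convexity of $U$ gives $P\le U_2d(r-r^2/2)$. Since $(1-r)(r-r^2/2)<0.2$, (5.1) and (5.3) give
$$4U\ell'/\ell\le1.6\,d^2U_2\,y<2y.$$

Take $v(t)=\ell(\min(t,t_0))/\ell(t_0)$ on $T$. If $t_0<0$, then $U\le0$ on $[t_0,0]$, and the energy of $v$ on each horizontal segment of $T$ is negative. If $t_0=0$, concavity gives
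$$Q_T(v)=c\,v'(0)-M\int_{-\delta}^0vv'<\tfrac12c\,v'(0).$$
In both cases, by (5.3), $Q_T(v)<cp/2$.

*On $R$ and $\Omega$.* Let $\chi=\rho-f$, so that $\chi(0)=0$. We have $q(\rho)=-p$, $q(\rho,\chi)=0$ and $q(\chi)=q(f)+p\le p$. Hence $\|\chi\|^2\le p/k^2$. Proposition 3.1 and Lemma 3.2 give $\Lambda(\chi)\le\sqrt3\,p/k$.

For $\vartheta\in\mathbb R$, take
$$v=\rho-\vartheta\,\frac{\cosh k(z+c)}{\cosh kc}\,\chi\ \text{ on }R,\qquad v=u_1+(1-\vartheta)\mathcal E\chi\ \text{ on }\Omega.$$
The three pieces match, and
$$0\le Q_{\Omega_{-c}}(v)<\frac pk\Big(\sqrt3(1-\vartheta)^2+\vartheta^2\tanh kc-\frac{kc}2\Big).$$
Thus $p>0$, and minimizing in $\vartheta$ gives $kc\,(\coth kc+1/\sqrt3)<2$. The left side increases with $kc$ and exceeds $2.003$ at $kc=\sqrt{1.2}$. ∎

Since $9\cdot1.2/\pi^2<1.1$, Lemmas 3.2 and 5.1 show that the coefficient of $Z$ in (3.4) is positive. It remains to prove that $\mathcal T>0$.

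### 5.3. Wide sectors

When $M$ is large, the bound on $d$ in (5.1) must be improved.

**Lemma 5.2.** *If $M^2>7$ and $U_1\ge0$, then $E<0.84$, $d<0.684$ and*
$$M^2d^4\le\frac{2.16}{2.13-1.8d}.\tag{5.4}$$

*Proof.* Since $\eta_1\ge a$, (2.5) gives $E\le\lambda(a)\le0.744+(\eta_*-a)^2$. This is impossible for $0.84\le E<1$. So $E<0.84<\mu(1.6)$. Hence $\eta_2<1.6$ and $d\le1.6-\sqrt{0.84}<0.684$.

Let $\xi\in(0,\sqrt{\Theta_0}]$ solve $\mu(\xi)=E$. As a function of $y$, the solution $\rho$ increases on $(-\infty,\xi]$ and is stationary at $\xi$. We first show that
$$P(\xi)\le\tfrac34d^3.\tag{5.5}$$
The function $P$ increases on $(0,a)$, and
$$P(a+rd)=ad^2(1-r^2)+\tfrac13d^3(1-r^3).$$
If $\xi\le a-d$, then $P(\xi)\le\frac23d^3$. Otherwise, by (5.3), the first zero of $\ell'$ after $t=-\delta$ occurs at some $y=\xi'\in[\xi,a]$. Integrating the equation of $\ell'/\ell$ up to that point gives
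$$P(\xi)\le P(\xi')\le\int_{a-d}^{a+d}P^2=d^5\big(\tfrac{16}{15}a^2+\tfrac89ad+\tfrac{16}{63}d^2\big)\le\tfrac34d^3.$$

Let $\hat\rho(y)$ equal $1$ for $y\ge\xi$, and the matching multiple of $\rho$ for $y\le\xi$. Then $\hat\rho\le1$. Since $F_E$ increases, $\hat\rho\le e^{-y^2/2}$ for $y\le0$. It follows that
$$\int_{-\infty}^{y_0}\hat\rho^2\le a+\frac{\sqrt\pi}2\quad(y_0\le a),\qquad\int_{-\infty}^{y_0}(\hat\rho'^2+U\hat\rho^2)\le P(\xi)-P(y_0)\quad(y_0\ge-a).$$
To check the second bound, note that the integral vanishes at $y_0=\xi$. For $y_0\ge\xi$ there is equality. For $y_0<\xi$, use $U\le0$ and $\hat\rho\le1$ on $[y_0,\xi]$.

Let $j$ equal $1$ on $[a,a+d]$, vanish on $(-\infty,a-2d]$, and be affine in between. We test $Q_{\Omega_{-c}}\ge0$ with $\hat\rho(\eta_1-t)\,j(\eta_1-z/M)$. Using (5.5),
$$\frac{a+\sqrt\pi/2}{2dM^2}\ge\int_{a-2d}^{a+d}j^2\big(P-\tfrac34d^3\big)\,dy=d^3\Big(\frac{16}{15}a-\frac{31}{45}d\Big).$$
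Since $a>0.768$, this implies (5.4). ∎

### 5.4. Proof of Theorem 1.2

We verify the hypotheses of Lemma 3.4.

**The case $U_1<0$.** Here $\eta_1<a<1$, so $k^2>\mu^{\rm D}(1)-1>0.46$. Lemma 5.1 gives $c^2<2.61$. Using $|U_1|<1$, (5.1) and (5.2), we find
$$(0.35U_2-0.4|U_1|)L^2+0.41|U_1|c^2\le0.706(\delta^2+0.87)+(0.723-0.4\delta^2)<1.86.$$
Lemma 3.4(3) gives $\mathcal T>0$.

**The case $U_1\ge0$.** Here $r=\delta/d\le1$ and $rU_2\le\Delta\le U_2$. By Lemma 3.4(2), it suffices to prove that
$$K:=(3+M^2)\,d^2U_2\;r\big(1-\tfrac49r\big)^2<4.$$
Note that $r(1-\frac49r)^2\le\frac13$ on $[0,1]$.

If $M^2\le7$, then $3K<11.8$ by (5.1).

If $M^2>7$, Lemma 5.2 applies, and $U_2=d(2a+d)\le d(1.84+d)$. For $d\ge\frac14$,
$$3K\le(1.84+d)\Big(3d^3+\frac{2.16}{d(2.13-1.8d)}\Big).$$
The right side is convex on $[\frac14,0.684]$ and less than $11.3$ at both ends.

For $d<\frac14$ we have $\eta_1<1.2$, so $k^2>1.3-0.84=0.46$ and $c<1.616$. By (5.4), $Md^2<1.134$. Since $M^2d^2r=Mdc$,
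$$K\le3d^2U_2+Md^2(1.84+d)\,c<0.1+3.84<4.$$

Thus $\mathcal T>0$ in every case, which contradicts (3.4). So $\eta_0$ is the only critical point. The signs of $\lambda'$ follow from Section 2.4, and the non-degeneracy is Proposition 4.1. ∎

### 5.5. Proof of Corollary 1.3

The analyticity of $\eta_0$ and $\nu$ follows from Theorem 1.2 and the implicit function theorem.

Rescaling $z$ by $M$ gives $\partial_M\lambda=-2M^{-1}\|u_z\|_\Omega^2$ for the normalized ground state $u$. If $u_z$ vanished identically, the Neumann condition on the face would force $u$ to be constant, which is impossible. So $\partial_\alpha\lambda<0$, and $\nu'<0$.

Consequently $\lambda(\alpha(s),\eta)\ge\nu(\alpha(s))\ge\nu(\alpha_0)$, with equality throughout only at $(0,\eta_0(\alpha_0))$. The Hessian there is diagonal, with positive entries $\alpha''(0)\,\partial_\alpha\lambda$ and $\partial_\eta^2\lambda$. ∎

## 6. Perspectives

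The edge model now has the band structure on which the analysis of smooth boundaries and vanishing fields rests. A natural next step, not taken here, is a sharp tunnelling formula between two points of maximal opening on the edge of a lens.

Our proof uses the reflection symmetry of the wedge and the independence of the potential from $z$. For other directions of the field, the number of critical points remains to be determined.
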